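\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Sk}{\operatorname{Skellam}}

\title{On the Skellam Approximation for Noisy Subgraph Counts:\\ A Short Proof for All Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a network is observed with noise, the error in a subgraph count is the number of spurious copies minus the number of missed copies. Balachandran, Kolaczyk, and Viles bounded the Kolmogorov--Smirnov distance between such a difference of dependent Bernoulli sums and a $\Sk(\lambda_1,\lambda_2)$ distribution. The difficult part of their theorem is a bound of $80/\lambda$ on the increments of a solution to the Stein equation, for $\lambda_1=\lambda_2=\lambda\ge1$, obtained through a long analysis of Bessel function ratios. We give a short, elementary proof of the bound $1/\max(\lambda_1,\lambda_2)$ for all $\lambda_1,\lambda_2>0$. This recovers their theorem with a better constant and proves their conjecture for unequal parameters. The solution is assembled from three explicit sequences, and a single identity controls the increments of all three. We then deduce the rates for edge counts under independent and dependent noise, and close with a remark on higher-order subgraphs.
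\end{abstract}

\section{Introduction}
\label{sec:intro}

Most networks that are analyzed in practice have first been estimated. An edge is declared when a correlation is large, a test rejects, or a probe returns, and any of these decisions can be wrong. A summary $\eta(\hat G)$ of the estimated graph $\hat G$ therefore differs from the summary $\eta(G)$ of the true graph, and one would like to know the distribution of the difference.

\citet{bkv}, henceforth BKV, studied this question for subgraph counts. Here the difference is a count of false positives minus a count of false negatives. When mistakes are rare, the natural approximation is a difference of independent Poisson variables, that is, a Skellam variable \citep{skellam}. The main theorem of BKV, formed by their Theorems~2 and~4, quantifies this approximation for an arbitrary difference of two sums of indicators. It bounds the Kolmogorov--Smirnov distance by a coupling term times a Stein factor $\|\Delta f\|$, and it asserts that
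\begin{equation}
\|\Delta f\|\le \frac{160}{2\lambda}\qquad\text{when }\lambda_1=\lambda_2=\lambda\ge1 .
\label{eq:bkv}
\end{equation}
Nearly all of the work lies in (\ref{eq:bkv}). The Stein equation has order two, and BKV express its solution as an alternating sum involving modified Bessel functions. The estimates of that sum are carried out in a supplement and rest on a separate manuscript on Bessel functions. For $\lambda_1$ and $\lambda_2$ large and close, BKV conjecture a bound $C/(\lambda_1+\lambda_2)$ (their Conjecture~5).

Our contribution is a short proof that
\[
\|\Delta f\|\le\frac1{\max(\lambda_1,\lambda_2)}\qquad\text{for all }\lambda_1,\lambda_2>0 .
\]
We write the solution in terms of an increasing convex sequence, a decreasing convex sequence, and an alternating sequence. Their increments are dominated by their values at one point, and the Stein equation gives the sum of those three values exactly. No Bessel function estimates, tail bounds, or asymptotics are needed. In the case $\lambda_1=\lambda_2$ treated by BKV, the proof uses no outside result. For unequal parameters it uses one classical fact about unimodal sequences.

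The closest later work that we know of is that of \citet{gk}, who gave a much shorter treatment than BKV by passing to a bivariate Stein equation and coupling immigration--death processes. Their result covers all parameters and the stronger total variation distance. However, their corresponding Stein factor has order $(\log\lambda_*)/\lambda_*$, where $\lambda_*=\max(\lambda_1,\lambda_2)$, so it yields neither (\ref{eq:bkv}) nor the conjecture. Our argument needs no Markov processes or smoothing estimates and loses no logarithm. For compound Poisson laws on the nonnegative integers, \citet{bx} obtained a Kolmogorov Stein factor without a logarithm under a monotonicity condition on the jump rates.

Several of our ingredients are borrowed. The Stein operator and the coupling step are those of BKV, the latter adapted from Poisson approximation \citep{bhj}. Building a Stein solution from two monotone pieces is the classical approach to first-order equations \citep{be,brownxia}; see \citet{eich} for an account in terms of Mills ratios. Our two convex sequences play the part of those ratios. They are incomplete Bessel integrals, whose three-term recurrence is known \citep[e.g.,][]{harris}, and integrals of the same form solve the compound Poisson Stein equation in \citet{bu}. What we add is the treatment of the alternating piece: the identity (\ref{eq:key}) that controls it, and the choice of the half-line on which to place it.

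Section~\ref{sec:background} fixes notation. Section~\ref{sec:general} states the general results, and Section~\ref{sec:edges} applies them to edge counts. Section~\ref{sec:discussion} comments on other subgraphs. Proofs are collected in the appendix, and the main argument is in Section~\ref{sec:proof.factor}.

\section{Background}
\label{sec:background}

\subsection{Notation}

For $\lambda_1,\lambda_2>0$, let $W=N_1-N_2$, where $N_1$ and $N_2$ are independent Poisson variables with means $\lambda_1$ and $\lambda_2$. We write $W\sim\Sk(\lambda_1,\lambda_2)$ and $\pi(k)=\PP(W=k)$, which is positive for every $k\in\ZZ$. The generating function of $W$ is
\[
\varphi(z)=\sum_{k\in\ZZ}\pi(k)z^k=\exp\{\lambda_1(z-1)+\lambda_2(z^{-1}-1)\},\qquad z\ne0 .
\]
Comparing coefficients in $z\varphi'(z)=(\lambda_1z-\lambda_2z^{-1})\varphi(z)$ gives
\begin{equation}
k\pi(k)=\lambda_1\pi(k-1)-\lambda_2\pi(k+1).
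\label{eq:rec}
\end{equation}
We put $\Delta f(k)=f(k+1)-f(k)$ and $d_{KS}(X,X')=\sup_{x\in\RR}|\PP(X\le x)-\PP(X'\le x)|$. A sequence on $\ZZ$ is \emph{unimodal} if it is nondecreasing up to some index and nonincreasing from that index on.

\subsection{Noisy Edge Counts}

The network model is that of BKV. A fixed graph $G=(V,E)$ has $n_v$ vertices, and $E^c$ is its set of non-edges. Let $Y_{ij}$ indicate that $\{i,j\}$ is an edge of the observed graph $\hat G=(V,\hat E)$. The error probabilities are $\alpha_{ij}=\PP(Y_{ij}=1)$ on $E^c$ and $\beta_{ij}=\PP(Y_{ij}=0)$ on $E$. The error in the edge count is
\[
D_E=|\hat E|-|E|=\sum_{\{i,j\}\in E^c}Y_{ij}-\sum_{\{i,j\}\in E}(1-Y_{ij}).
\]
The following assumptions of BKV are used only in the application to edge counts.
\begin{itemize}
\item[(A1)] The graph is large: $n_v\to\infty$.
\item[(A2)] The edge count is unbiased: $\sum_{E^c}\alpha_{ij}=\sum_E\beta_{ij}=\lambda>0$.
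\item[(A3)] Errors are rare: $\lambda=\Theta(|E|/n_v)$.
\item[(A4)] Errors are homogeneous: $\alpha_{ij}=\alpha$ and $\beta_{ij}=\beta$.
\end{itemize}
The graph is called sparse if $|E|=\Theta(n_v\log n_v)$ and dense if $|E|=\Theta(n_v^2)$. As in the proofs of BKV, we take $|E^c|=\Theta(n_v^2)$ in both cases.

\section{General Results on Skellam Approximation}
\label{sec:general}

\subsection{A Stein Bound for All Parameters}

Let $L_1,\dots,L_n,M_1,\dots,M_m$ be indicator variables with any joint distribution and with positive means $p_k=\EE L_k$ and $q_k=\EE M_k$. Set
\[
U=\sum_{k=1}^nL_k-\sum_{k=1}^mM_k,\qquad \lambda_1=\sum_{k=1}^np_k,\qquad\lambda_2=\sum_{k=1}^mq_k .
\]

\begin{theorem}
\label{thm:main}
Let $U_k^{(L)}$ and $U_k^{(M)}$ be coupled with $U$ so that $U_k^{(L)}+1$ has the law of $U$ given $L_k=1$, and $U_k^{(M)}-1$ has the law of $U$ given $M_k=1$. Then, for $W\sim\Sk(\lambda_1,\lambda_2)$,
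\begin{equation}
d_{KS}(U,W)\le\frac1{\max(\lambda_1,\lambda_2)}
\left\{\sum_{k=1}^np_k\,\EE\bigl|U-U_k^{(L)}\bigr|+\sum_{k=1}^mq_k\,\EE\bigl|U-U_k^{(M)}\bigr|\right\}.
\label{eq:main}
\end{equation}
\end{theorem}

BKV obtain (\ref{eq:main}) for $\lambda_1=\lambda_2=\lambda\ge1$, with leading factor $80/\lambda$. Like them, we work with the operator
\[
\cA f(k)=\lambda_1f(k+1)-kf(k)-\lambda_2f(k-1).
\]
Multiplying (\ref{eq:rec}) by $f(k)$ and summing over $k$ shows that
\begin{equation}
\EE\,\cA f(W)=0\qquad\text{for every bounded }f:\ZZ\to\RR .
\label{eq:identity}
\end{equation}
For $x\in\RR$, the Stein equation is
\begin{equation}
\cA f_x(k)=1\{k\le x\}-\PP(W\le x),\qquad k\in\ZZ .
\label{eq:stein}
\end{equation}
A brief conditioning argument, given in Section~\ref{sec:proof.main}, reduces Theorem~\ref{thm:main} to finding solutions for which $\|\Delta f\|=\sup_x\sup_k|\Delta f_x(k)|$ is small.

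\subsection{Bounding the Factor $\|\Delta f\|$}

\begin{theorem}
\label{thm:factor}
For all $\lambda_1,\lambda_2>0$, there are bounded solutions $f_x$ of (\ref{eq:stein}), $x\in\RR$, such that
\[
\|\Delta f\|\le\frac1{\max(\lambda_1,\lambda_2)}\le\frac2{\lambda_1+\lambda_2}.
\]
\end{theorem}

The proof is in Section~\ref{sec:proof.factor}. The conjecture of BKV thus holds with $C=2$, and the parameters need be neither large nor close.

Bounded solutions of (\ref{eq:stein}) are not unique, and any choice serves for Theorem~\ref{thm:main}. In proving (\ref{eq:bkv}), BKV select one by prescribing its value at zero. Our bound passes to that solution at the cost of a factor of two, so we also recover (\ref{eq:bkv}) for exactly the function they consider.

\begin{corollary}
\label{cor:bkv}
Let $\lambda_1=\lambda_2=\lambda>0$, and put $Q_x(j)=\PP(W\le\min\{j,x\})\,\PP(W>\max\{j,x\})$. There is a unique bounded solution $f_x^*$ of (\ref{eq:stein}) with
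\begin{equation}
f_x^*(0)=\frac{Q_x(0)+Q_x(-1)}{2\lambda\,(\pi(0)+\pi(1))},
\label{eq:norm}
\end{equation}
and these solutions satisfy $\|\Delta f^*\|\le2/\lambda$.
\end{corollary}

The proof is in Section~\ref{sec:proof.bkv}. The order $1/\lambda$ cannot be improved. Indeed, take $n=m=\lambda$ and let every indicator equal one. The expression in braces in (\ref{eq:main}) is then $2\lambda$, while $d_{KS}(U,W)=(1-\pi(0))/2\to1/2$ as $\lambda\to\infty$.

\section{Application to Edge Counts}
\label{sec:edges}

To apply Theorem~\ref{thm:main} to $U=D_E$, take the $L$'s to be the variables $Y_{ij}$ on $E^c$ and the $M$'s to be the variables $1-Y_{ij}$ on $E$.

\subsection{Independent Edge Noise}

\begin{theorem}
\label{thm:indep}
Assume (A1)--(A4), let the $Y_{ij}$ be independent, and put $\sigma^2=\Var(D_E)$. For sparse and dense graphs alike,
\[
d_{KS}\bigl(D_E,\Sk(\lambda,\lambda)\bigr)\le\alpha+\beta=O(n_v^{-1}),
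\qquad
d_{KS}\bigl(D_E/\sigma,N(0,1)\bigr)=\Theta(\lambda^{-1/2}).
\]
\end{theorem}

The proof is in Section~\ref{sec:proof.indep}. This result contains Theorems~6 and~7 of BKV. The error of the normal approximation has order $(\log n_v)^{-1/2}$ for sparse graphs and $n_v^{-1/2}$ for dense graphs, so the Skellam approximation is the better one in both regimes.

\subsection{Dependent Edge Noise}

BKV also consider noise in which an error of one type encourages further errors of that type and discourages errors of the other. Call the vector $(L,M)$ \emph{monotonically coupled} if the following two conditions hold.
\begin{itemize}
\item[(i)] For each $k\le n$, it can be coupled with a vector $(\tilde L,\tilde M)$ having its conditional law given $L_k=1$, so that $\tilde L\ge L$ and $\tilde M\le M$ coordinatewise.
\item[(ii)] For each $k\le m$, it can be coupled with a vector $(\tilde L,\tilde M)$ having its conditional law given $M_k=1$, so that $\tilde L\le L$ and $\tilde M\ge M$ coordinatewise.
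\end{itemize}

\begin{theorem}
\label{thm:dep}
If $(L,M)$ is monotonically coupled, then
\begin{equation}
d_{KS}(U,W)\le\frac{\Var(U)-(\lambda_1+\lambda_2)+2\sum_kp_k^2+2\sum_kq_k^2}{\max(\lambda_1,\lambda_2)} .
\label{eq:dep}
\end{equation}
In particular, for monotonically coupled edge errors satisfying (A2) and (A4),
\[
d_{KS}\bigl(D_E,\Sk(\lambda,\lambda)\bigr)\le\frac{\Var(D_E)-2\lambda}{\lambda}+2(\alpha+\beta).
\]
\end{theorem}

The proof is in Section~\ref{sec:proof.dep}. Theorem~8 of BKV is stated without the two sums of squares, but these cannot be dropped. Independent indicators are monotonically coupled, and for them $\Var(U)-(\lambda_1+\lambda_2)=-\sum_kp_k^2-\sum_kq_k^2$ is negative. The same kind of term appears in the Poisson bound for positively related indicators \citep{bhj}. Under (A1)--(A4) it contributes only $O(n_v^{-1})$.

\section{Discussion}
\label{sec:discussion}

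Unequal parameters matter for subgraphs larger than an edge, since (A2) does not balance the expected numbers of spurious and missed copies. Fix a graph $H$, and let $H'$ range over its copies in the complete graph on $V$. Put $L_{H'}=1\{H'\subseteq\hat G\}$ when $H'\not\subseteq G$, and $M_{H'}=1\{H'\not\subseteq\hat G\}$ when $H'\subseteq G$. Then $U$ is the error in the count of $H$.

As BKV observe, independent edge noise makes these indicators monotonically coupled. The couplings can be written down directly. For (i), add the edges of $H'$ to $\hat G$. For (ii), leave $\hat G$ unchanged unless it contains $H'$, and in that case resample the edges of $H'$ conditionally on at least one being absent. The first operation only adds edges and the second only removes them. Hence (\ref{eq:dep}) holds for every $H$ with $\lambda_1,\lambda_2>0$, with no appeal to a conjecture. Whether the bound is small depends on $\Var(U)$, and so on the structure of $G$.

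Our argument is specific to the Kolmogorov--Smirnov distance, because it uses the fact that the right side of (\ref{eq:stein}) has a single jump. It does not decide whether the logarithm in the total variation bound of \citet{gk} is necessary.

\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:main}.}
\label{sec:proof.main}

Let $f=f_x$ be the solution in Theorem~\ref{thm:factor}, which is proved below. By the definition of the couplings, $\EE[L_kf(U)]=p_k\EE f(U_k^{(L)}+1)$ and $\EE[M_kf(U)]=q_k\EE f(U_k^{(M)}-1)$. Therefore
\begin{align*}
\PP(U\le x)-\PP(W\le x)=\EE\,\cA f(U)
&=\sum_{k=1}^np_k\,\EE\bigl[f(U+1)-f(U_k^{(L)}+1)\bigr]\\
&\quad+\sum_{k=1}^mq_k\,\EE\bigl[f(U_k^{(M)}-1)-f(U-1)\bigr].
\end{align*}
Now apply $|f(i)-f(j)|\le\|\Delta f\|\,|i-j|$ and take the supremum over $x$. \qed

\subsection{Proof of Theorem~\ref{thm:factor}.}
\label{sec:proof.factor}

Equation (\ref{eq:stein}) depends only on $\lfloor x\rfloor$, so we fix $x\in\ZZ$.

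\medskip
\noindent\emph{Three sequences.} For $k\in\ZZ$, define
\[
u(k)=\int_0^1\frac{z^{k-1}}{\varphi(z)}\,dz,\qquad
v(k)=\int_1^\infty\frac{z^{k-1}}{\varphi(z)}\,dz,\qquad
h(k)=(-1)^k\pi(-k).
\]
For every integer $j$, the ratio $z^j/\varphi(z)$ equals one at $z=1$ and tends to zero as $z\downarrow0$ and as $z\to\infty$. In particular, the integrals converge. Integrating
\[
\frac{\lambda_1z^k-kz^{k-1}-\lambda_2z^{k-2}}{\varphi(z)}=-\frac{d}{dz}\,\frac{z^k}{\varphi(z)}
\]
over $(0,1)$ and over $(1,\infty)$, and applying (\ref{eq:rec}) at $-k$, we get
\begin{equation}
\cA u=-1,\qquad\cA v=1,\qquad\cA h=0 .
\label{eq:three}
\end{equation}
The increments of these sequences have simple shapes:
\begin{itemize}
\item $\Delta v(k)=\int_1^\infty z^{k-1}(z-1)\varphi(z)^{-1}dz$ is positive and increasing in $k$;
\item $-\Delta u(k)=\int_0^1z^{k-1}(1-z)\varphi(z)^{-1}dz$ is positive and decreasing in $k$;
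\item $\Delta h(k)=(-1)^{k+1}\gamma(k)$, where $\gamma(k)=\pi(-k)+\pi(-k-1)$ is positive and unimodal.
\end{itemize}
Only the unimodality needs comment. If $\lambda_1=\lambda_2=\lambda$, it follows from (\ref{eq:rec}), which gives
\begin{equation}
\gamma(k)-\gamma(k-1)=-k\,\pi(-k)/\lambda .
\label{eq:gamma}
\end{equation}
In general, $\gamma/2$ is the mass function of $N_2-N_1-B$, where $B$ is an independent Bernoulli$(1/2)$ variable. Convolution with a log-concave mass function $\rho$ on $\ZZ$, meaning one whose support is an interval and which satisfies $\rho(k)^2\ge\rho(k-1)\rho(k+1)$, preserves unimodality of mass functions \citep{kg}. The law of $-B$ is unimodal and the laws of $N_2$ and $-N_1$ are log-concave, so $\gamma$ is unimodal.

\medskip
\noindent\emph{Two solutions.} Since $h(x)$ and $h(x+1)$ have opposite signs, the linear form
\[
T(w)=|h(x+1)|\,w(x)+|h(x)|\,w(x+1)
\]
vanishes exactly when $w$ is a multiple of $h$ on $\{x,x+1\}$. It is positive at $u$ and at $v$. Put $\theta=T(v)/(T(u)+T(v))\in(0,1)$, so that $T((1-\theta)v-\theta u)=0$. Then, for some real $c$,
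\[
r=(1-\theta)v-\theta u-ch\qquad\text{satisfies}\qquad r(x)=r(x+1)=0 .
\]
We may therefore define
\[
f^{+}=\begin{cases}(1-\theta)v&\text{on }k\le x+1,\\ \theta u+ch&\text{on }k\ge x,\end{cases}
\qquad\qquad
f^{-}=\begin{cases}(1-\theta)v-ch&\text{on }k\le x+1,\\ \theta u&\text{on }k\ge x,\end{cases}
\]
because in each case the two formulas agree where they overlap. By (\ref{eq:three}), $\cA f^{\pm}(k)$ equals $1-\theta$ for $k\le x$ and $-\theta$ for $k\ge x+1$. Both functions are bounded, since $v$ is positive and increasing, $u$ is positive and decreasing, and $|h|\le1$. Thus (\ref{eq:identity}) forces $\theta=\PP(W\le x)$, and both $f^+$ and $f^-$ solve (\ref{eq:stein}).

\medskip
\noindent\emph{One identity.} Write $a=(1-\theta)\Delta v$ and $b=-\theta\,\Delta u$. Both are positive, $a$ is increasing, $b$ is decreasing, and
\[
\Delta r=a+b-c\,\Delta h .
\]
By (\ref{eq:three}), $\cA r=1$. Since $r(x)=r(x+1)=0$, this equation at $k=x+1$ and at $k=x$ reads
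\[
\Delta r(x+1)=1/\lambda_1,\qquad\Delta r(x-1)=1/\lambda_2 .
\]
Let $y=x+1$ if $\lambda_1\ge\lambda_2$, and $y=x-1$ otherwise. From $\Delta r(x)=0$ we get $c\,\Delta h(x)=a(x)+b(x)>0$. As $\Delta h$ alternates in sign, $c\,\Delta h(y)=-|c|\gamma(y)$. Hence
\begin{equation}
a(y)+b(y)+|c|\gamma(y)=\Delta r(y)=\frac1{\max(\lambda_1,\lambda_2)} .
\label{eq:key}
\end{equation}

\medskip
\noindent\emph{Choice of solution.} Because $|x-y|=1$, every integer $k$ satisfies $k\le\min(x,y)$ or $k\ge\max(x,y)$. Because $\gamma$ is unimodal, it is nonincreasing on $k\ge y$ or nondecreasing on $k\le y$. In the first case take $f_x=f^+$, for which
\[
|\Delta f^+(k)|\le\begin{cases}a(k)\le a(y),&k\le\min(x,y),\\ b(k)+|c|\gamma(k)\le b(y)+|c|\gamma(y),&k\ge\max(x,y).\end{cases}
\]
In the second case take $f_x=f^-$, for which
\[
|\Delta f^-(k)|\le\begin{cases}a(k)+|c|\gamma(k)\le a(y)+|c|\gamma(y),&k\le\min(x,y),\\ b(k)\le b(y),&k\ge\max(x,y).\end{cases}
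\]
By (\ref{eq:key}), each of these bounds is at most $1/\max(\lambda_1,\lambda_2)$. \qed

\subsection{Proof of Corollary~\ref{cor:bkv}.}
\label{sec:proof.bkv}

Let $f$ be any bounded solution of (\ref{eq:stein}). Multiply the equation by $\pi(k)$ and sum over $k\le j$. The left side telescopes by (\ref{eq:rec}), leaving
\[
\lambda\bigl[\pi(j)f(j+1)+\pi(j+1)f(j)\bigr]=Q_x(j).
\]
So $f(0)$ determines $f$. Adding the cases $j=0$ and $j=-1$, and using $\pi(-1)=\pi(1)$, shows that (\ref{eq:norm}) is equivalent to $f(1)+f(-1)=2f(0)$, that is, to $\Delta f(0)=\Delta f(-1)$.

Now take $f_x$ from Theorem~\ref{thm:factor}. Since $\Delta h(-1)=-\Delta h(0)=\gamma(0)$, the required solution is
\[
f_x^*=f_x+t\,h,\qquad t=\frac{\Delta f_x(0)-\Delta f_x(-1)}{2\gamma(0)} .
\]
By (\ref{eq:gamma}), $\gamma$ attains its maximum at $0$. Hence $|t\,\Delta h(k)|\le|t|\gamma(0)\le1/\lambda$ for all $k$, and $|\Delta f_x^*(k)|\le2/\lambda$. \qed

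\subsection{Proof of Theorem~\ref{thm:indep}.}
\label{sec:proof.indep}

By independence we may take $U_k^{(L)}=U-L_k$ and $U_k^{(M)}=U+M_k$ in Theorem~\ref{thm:main}. The bound becomes
\[
\frac{|E^c|\alpha^2+|E|\beta^2}{\lambda}=\alpha+\beta=\frac\lambda{|E^c|}+\frac\lambda{|E|}=O(n_v^{-1}).
\]

For the normal approximation, note that $\sigma^2=\lambda(2-\alpha-\beta)\sim2\lambda\to\infty$. The Berry--Esseen theorem \citep{esseen} states that, for independent centered variables $X_i$ with total variance $\sigma^2$, one has $d_{KS}(\sum_iX_i/\sigma,N(0,1))\le C\sigma^{-3}\sum_i\EE|X_i|^3$ with $C$ an absolute constant. Here $D_E=\sum(Y_{ij}-\EE Y_{ij})$ and the summands are bounded by one in absolute value, so the distance is at most $C/\sigma$. The lower bound is the usual one for lattice variables. The distribution function of $D_E/\sigma$ is constant on $[0,1/\sigma)$, so its distance from the normal distribution function $\Phi$ is at least $\{\Phi(1/\sigma)-\Phi(0)\}/2$, which has order $1/\sigma$. \qed

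\subsection{Proof of Theorem~\ref{thm:dep}.}
\label{sec:proof.dep}

Use the coupling in (i) to define $U_k^{(L)}=\sum_j\tilde L_j-\sum_j\tilde M_j-1$. Since $\tilde L_k=1$, we have $U_k^{(L)}-U\ge-L_k$, and so $|U-U_k^{(L)}|\le U_k^{(L)}-U+2L_k$. As $p_k\EE U_k^{(L)}=\EE[L_kU]-p_k$, it follows that
\[
p_k\,\EE\bigl|U-U_k^{(L)}\bigr|\le\Cov(L_k,U)-p_k+2p_k^2 .
\]
Likewise, use the coupling in (ii) to define $U_k^{(M)}=\sum_j\tilde L_j-\sum_j\tilde M_j+1$. Then $U-U_k^{(M)}\ge-M_k$ and $q_k\EE U_k^{(M)}=\EE[M_kU]+q_k$, so
\[
q_k\,\EE\bigl|U-U_k^{(M)}\bigr|\le-\Cov(M_k,U)-q_k+2q_k^2 .
\]
The covariance terms sum to $\Var(U)$, and Theorem~\ref{thm:main} gives (\ref{eq:dep}). Under (A2) and (A4) we have $\sum_kp_k^2+\sum_kq_k^2=\lambda(\alpha+\beta)$, which gives the bound for $D_E$. \qed

\begin{thebibliography}{99}

\bibitem[Balachandran et~al.(2014)]{bkv}
P.~Balachandran, E.~D. Kolaczyk, and W.~D. Viles.
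On the propagation of low-rate measurement error to subgraph counts in large networks.
arXiv:1409.5640, 2014.

\bibitem[Barbour and Eagleson(1983)]{be}
A.~D. Barbour and G.~K. Eagleson.
Poisson approximation for some statistics based on exchangeable trials.
\emph{Advances in Applied Probability}, 15:585--600, 1983.

\bibitem[Barbour et~al.(1992)]{bhj}
A.~D. Barbour, L.~Holst, and S.~Janson.
\emph{Poisson Approximation}. Oxford University Press, 1992.

\bibitem[Barbour and Utev(1998)]{bu}
A.~D. Barbour and S.~Utev.
Solving the Stein equation in compound Poisson approximation.
\emph{Advances in Applied Probability}, 30:449--475, 1998.

\bibitem[Barbour and Xia(2000)]{bx}
A.~D. Barbour and A.~Xia.
Estimating Stein's constants for compound Poisson approximation.
\emph{Bernoulli}, 6:581--590, 2000.

\bibitem[Brown and Xia(2001)]{brownxia}
T.~C. Brown and A.~Xia.
Stein's method and birth-death processes.
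\emph{Annals of Probability}, 29:1373--1403, 2001.

\bibitem[Eichelsbacher(2026)]{eich}
P.~Eichelsbacher.
Stein solution factors via Mills ratios: affine birth rates and symmetric potential distributions.
arXiv:2609.25380, 2026.

\bibitem[Esseen(1945)]{esseen}
C.-G. Esseen.
Fourier analysis of distribution functions. A mathematical study of the Laplace--Gaussian law.
\emph{Acta Mathematica}, 77:1--125, 1945.

\bibitem[Gan and Kolaczyk(2018)]{gk}
H.~L. Gan and E.~D. Kolaczyk.
Approximation of the difference of two Poisson-like counts by Skellam.
\emph{Journal of Applied Probability}, 55:416--430, 2018. arXiv:1708.04018.

\bibitem[Harris(2008)]{harris}
F.~E. Harris.
Incomplete Bessel, generalized incomplete gamma, or leaky aquifer functions.
\emph{Journal of Computational and Applied Mathematics}, 215:260--269, 2008.

\bibitem[Keilson and Gerber(1971)]{kg}
J.~Keilson and H.~Gerber.
Some results for discrete unimodality.
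\emph{Journal of the American Statistical Association}, 66:386--389, 1971.

\bibitem[Skellam(1946)]{skellam}
J.~G. Skellam.
The frequency distribution of the difference between two Poisson variates belonging to different populations.
\emph{Journal of the Royal Statistical Society}, 109:296, 1946.

\end{thebibliography}

\end{document}
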